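\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,yhmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\sP}{\mathscr P}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bF}{\mathbf F}
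\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\wD}{\wideparen{\cD}}
\newcommand{\wo}{\mathbin{\wideparen{\otimes}}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Induced equivariant $\cD$-modules]{Irreducibility and semisimplicity of induced equivariant $\cD$-modules on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geometric induction from the cocompact stabiliser of an irreducible subvariety preserves the simplicity of weakly holonomic equivariant $\cD$-modules whose support is that subvariety, however its translates intersect. For compact groups, induction from any closed subgroup takes simple weakly holonomic modules to semisimple ones. We show by an example that weak holonomicity cannot be omitted from the first statement.
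\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a complete non-archimedean field $K$ of mixed characteristic $(0,p)$, and let a $p$-adic Lie group $G$ act continuously on a smooth rigid $K$-analytic space $\bX$. Ardakov \cite{Ar1} attached to these data the abelian category $\cC_{\bX/G}$ of coadmissible $G$-equivariant $\cD$-modules. On a flag variety its simple objects give irreducible admissible locally analytic representations, so one looks for ways of producing simple objects. A basic tool is the geometric induction functor of \cite{Ar2},
\[\ind_P^G:\cC_{\bX/P}\longrightarrow\cC_{\bX/G},\]
which is defined for every closed cocompact subgroup $P$ of $G$.

Suppose that $P$ is the stabiliser of a Zariski closed subset $\bY$ and that $\cN\in\cC_{\bX/P}$ is supported on $\bY$. If the translates of $\bY$ are pairwise disjoint, then under mild conditions induction is an equivalence onto the modules supported on $G\bY$ \cite[Theorem A]{Ar2}. The main theorem of Ardakov and Schmidt \cite[Theorem 4.3.14]{AS} allows the translates to meet. It states that $\ind_P^G\cN$ is simple if $\bX$ and $\bY$ are connected, $\cN$ is weakly holonomic with support all of $\bY$, and moreover:
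\begin{enumerate}[(i)]
\item $G$ is compact;
\item distinct translates of $\bY$ meet only inside $G\bZ$, for a single Zariski closed subset $\bZ\subset\bY$ of smaller dimension;
\item $\bY\setminus G\bZ$ is connected;
\item both $\cN$ and its dual are \emph{locally} simple;
\item the local stabiliser condition of \cite{Ar2} and Bernstein's inequality hold.
\end{enumerate}
They single out (ii) as the condition which limits their applications. In this paper we determine which of these hypotheses are needed.

\subsection{The main irreducibility result}
Supports are taken in the Huber space $\sP(\bX)$, and $\overline\bY$ is the closure of $\bY$ there.

\begin{MainThm}\label{A}
Let $\bY$ be an irreducible Zariski closed subset of $\bX$ whose stabiliser $P$ is cocompact in $G$. Let $\cN\in\cC_{\bX/P}$ be weakly holonomic with support $\overline\bY$. Then $\ind_P^G\cN$ is simple if and only if $\cN$ is simple.
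\end{MainThm}

This is Theorem \ref{thm-main}. None of (i)--(v) is assumed. The set $\bY$ may be singular and need not be quasi-compact.

\subsection{The set of self-intersections}
Theorem \ref{A} comes from a statement about arbitrary supports. Let $P$ be any closed cocompact subgroup, let $S\subseteq\sP(\bX)$ be closed and $P$-stable, and put
\[T(S):=\overline{\bigcup_{g\in G\setminus P}S\cap gS}.\]

\begin{MainThm}\label{B}
Consider the weakly holonomic objects of $\cC_{\bX/P}$ which are supported in $S$ and have no non-zero subquotient supported in $T(S)$. On these objects $\ind_P^G$ is fully faithful and induces isomorphisms of lattices of subobjects.
\end{MainThm}

This is Corollary \ref{cor-lattice}. We show in Proposition \ref{prop-thin} that $T(\overline\bY)$ is always nowhere dense in $\overline\bY$ in the situation of Theorem \ref{A}. Theorem \ref{B} also contains the theorem of Ardakov and Schmidt when $\bY$ is reducible (Remark \ref{rmk-AS}). As an illustration, Corollary \ref{cor-schubert} removes the geometric conditions from their result on Schubert varieties.

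\subsection{Compact groups}
For compact groups there is a necessary and sufficient criterion with no condition on $P$ or on the support.

\begin{MainThm}\label{C}
Let $G$ be compact, let $P$ be a closed subgroup, and let $\cN\in\cC_{\bX/P}$ be simple and weakly holonomic. Then every subobject of $\ind_P^G\cN$ is a direct summand. In particular, $\ind_P^G\cN$ is simple if and only if its endomorphism ring is a division ring.
\end{MainThm}

This is Theorem \ref{thm-compact}. Compactness is needed already when $\bX$ is a point, because smooth parabolic induction does not preserve semisimplicity.

\subsection{The role of weak holonomicity}
It is natural to expect Theorem \ref{A} to hold for every coadmissible $\cN$ with support $\overline\bY$. This is false.

\begin{MainThm}\label{D}
Let $K=\mathbb Q_p$ and $G=\mathbb Z_p$. There are a smooth, separated, quasi-compact fourfold $\bX$ with a continuous $G$-action, a smooth connected hypersurface $\bY$ with trivial stabiliser which satisfies (ii) and (iii), and a simple object $\cN\in\cC_\bX$ with support $\overline\bY$, such that $\ind_1^G\cN$ is not simple.
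\end{MainThm}

This is proved in \S\ref{sec-example}.

\subsection{Method and related work}
Locally constant functions on $G/P$ act on $\ind_P^G\cN$, and a subobject is induced exactly when it is stable under them. Hence every subobject lies in a smallest induced one. Weak holonomicity ensures that it also contains a largest induced one which can be computed locally. The two agree away from the self-intersections.

The first step is a version of Mackey's imprimitivity theorem; Ardakov \cite{Ar0} used locally constant functions in the same way for ideals in Iwasawa algebras. A Mackey criterion for compact induction of locally analytic representations is due to Bode \cite{Bo3}. Our finiteness statement rests on the results of Ardakov--Wadsley \cite{AW} and Bode \cite{Bo1,Bo2} on Tate--Weyl algebras. Simple non-holonomic modules over Weyl algebras were found by Stafford \cite{St}, and their construction from vector fields without invariant subvarieties goes back to Coutinho \cite{Cou}. A $p$-adic form of that idea enters Lemma \ref{lem-fibres}.

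\section{Some complements on equivariant $\cD$-modules}

We use the notation of \cite{Ar1,Ar2,AS}. In particular $\bX_w(\cT)$ is the set of affinoid subdomains $\bU$ admitting a free Lie lattice, and the corresponding open sets $\tilde\bU$ form a basis of $\sP(\bX)$. For such $\bU$, the pair $(\bU,H)$ is small for every sufficiently small compact open subgroup $H$ of $G$. We write $\supp\cM$ for the closure in $\sP(\bX)$ of the set where $\cM$ has non-zero stalks. Fix $\pi\in K$ with $0<|\pi|<1$.

\subsection{Levels and subobjects}
We shall use the following known facts.

\begin{enumerate}[(F1)]
\item Let $(\bU,H)$ be small. Choose an $H$-stable affine formal model $\cA$, an $H$-stable free $\cA$-Lie lattice $\cL$ with $[\cL,\cL]\subseteq\pi\cL$ and $\cL(\cA)\subseteq\pi\cA$, and a good chain $(H_m)$ for $\cL$. Then
\[\wD(\bU,H)=\varprojlim R_m,\qquad R_m=D_m\rtimes_{H_m}H,\qquad D_m=\widehat{U(\pi^m\cL)}_K\]
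is a two-sided Fr\'echet--Stein presentation. Here $R_m$ is a crossed product of the Noetherian Banach algebra $D_m$ with the finite group $H/H_m$. The subring $\cD(\bU)\rtimes H$ is dense \cite[Lemma 3.3.4, Theorem 3.4.8]{Ar1}.

\item The category $\cC_{\bX/G}$ is abelian. Coadmissibility can be tested on an admissible covering and on an open subgroup. For small $(\bU,H)$, the functor $\cM\mapsto\cM(\bU)$ is exact, and it is an equivalence from $\cC_{\bU/H}$ to the coadmissible $\wD(\bU,H)$-modules. Its quasi-inverse $\Loc$ satisfies $\Loc(M)(\bV)=\wD(\bV,H')\wo_{\wD(\bU,H')}M$ for small $(\bV,H')$ with $\bV\subseteq\bU$ and $H'\subseteq H$ \cite[Theorem B and \S3]{Ar1}.

\item Let $M$ be a coadmissible $\wD(\bU,H)$-module. We call $M_m:=R_m\otimes_{\wD(\bU,H)} M$ its $m$-th \emph{level}. This is exact in $M$, and $M=\varprojlim M_m$ has dense image in $M_m$. The coadmissible submodules $M'$ of $M$ are the closed ones, and $M'_m$ is the closure of the image of $M'$ in $M_m$. They correspond to the sequences of submodules $M'_m\subseteq M_m$ such that $M'_m$ is generated by the image of $M'_{m+1}$ \cite[\S3]{ST}.
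\end{enumerate}

\begin{lem}\label{lem-sub}
The subobjects of $\cM\in\cC_{\bX/G}$ are the $G$-stable families of closed $\cD(\bU)$-submodules $\cM'(\bU)\subseteq\cM(\bU)$, for $\bU\in\bX_w(\cT)$, such that
\begin{equation}\label{eq-coh}
\cM'(\bV)=\overline{\cO(\bV)\cdot\cM'(\bU)|_\bV}\qquad\text{whenever }\bV\subseteq\bU .
\end{equation}
\end{lem}
\begin{proof}
Choose $H$ which is small for both $\bU$ and $\bV$. By (F1), a closed $H$-stable $\cD(\bU)$-submodule $M'$ of $\cM(\bU)$ is a $\wD(\bU,H)$-submodule. By (F2), $\Loc(M')(\bV)$ is the closed submodule of $\cM(\bV)$ generated by $M'$. This is the closure of $\cO(\bV)M'$, since that space is stable under $\cD(\bV)$ and $H$. So \eqref{eq-coh} says that $\cM'|_\bU=\Loc(\cM'(\bU))$.
\end{proof}

It follows that for any family of subobjects $\cM_i$, the \emph{closed sum} $\bU\mapsto\overline{\sum_i\cM_i(\bU)}$ is a subobject. Its levels are the sums of the levels of the $\cM_i$. If the family is directed, each level of the closed sum is attained by some $\cM_i$, because $R_m$ is Noetherian. Levels commute with finite intersections by exactness. Therefore \emph{directed closed sums commute with finite intersections}.

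For an open subgroup $H$, an \emph{$H$-subobject} of $\cM$ means a subobject in $\cC_{\bX/H}$.

\subsection{Weak holonomicity and finite length}
An object $\cM\in\cC_{\bX/G}$ is \emph{weakly holonomic} \cite{SV} if
\[\Ext^i_{\wD(\bU,H)}\big(\cM(\bU),\wD(\bU,H)\big)=0\qquad\text{for }i<\dim\bU\]
for all small pairs $(\bU,H)$ with $\bU$ connected.

Call a connected affinoid subdomain $\bU$ \emph{standard} if $\Omega^1(\bU)$ has a basis of the form $dx_1,\dots,dx_d$. Standard affinoids cover $\bX$ admissibly, and their translates and connected affinoid subdomains are standard. The next lemma is a device of Kedlaya \cite{Ked} and Achinger \cite{Ach}.

\begin{lem}
A standard affinoid admits a finite \'etale map to a closed unit polydisc.
\end{lem}
\begin{proof}
Rescale so that $|x_i|_{\sup}<1$. Let $(y_1,\dots,y_d)$ be a finite map to the polydisc, given by Noether normalisation, and put $t_i=y_i^{p^N}+x_i$. The map $(t_i)$ has the same reduction as the finite map $(y_i^{p^N})$, so it is finite by \cite[Theorem 6.3.5/1]{BGR}. Since $dt_i=dx_i+p^Ny_i^{p^N-1}dy_i$ tends to $dx_i$ as $N\to\infty$, it is \'etale for large $N$.
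\end{proof}

\begin{defn}
A \emph{chart} consists of a standard $\bU$, a finite \'etale map $(t_1,\dots,t_d)$ from $\bU$ to the polydisc, and data as in (F1) in which $\cL$ has basis $\pi^k\partial_{t_1},\dots,\pi^k\partial_{t_d}$ for some $k\geq1$. We call $\cM\in\cC_{\bX/G}$ \emph{levelwise finite} if $\cM(\bU)_m$ has finite length over $D_m$ for every chart and every $m$.
\end{defn}

The stabilisers of $\cA$ and $\cL$ are open \cite[\S3.2]{Ar1}. So for a given standard $\bU$, every sufficiently small $H$ occurs in a chart.

\begin{prop}\label{prop-finite}
Let $\cM\in\cC_{\bX/G}$. Then $\cM$ is levelwise finite if either
\begin{enumerate}[(a)]
\item $\cM$ is weakly holonomic, or
\item the underlying $\wD$-module of $\cM$ is coadmissible and weakly holonomic.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a chart and put $M=\cM(\bU)$.

(a) Formation of $\Ext^i(M,\wD(\bU,H))$ commutes with passage to levels \cite[Lemma 8.4]{ST}, and $\Ext^i_{R_m}(M_m,R_m)\cong\Ext^i_{D_m}(M_m,D_m)$ by \cite[Lemma 5.4]{AB}. So the latter group vanishes for $i<d$.

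Let $A=\cO(\bU)$ and $A_0=K\langle t\rangle$, and let $W=K\langle t,\pi^{k+m}\partial_t\rangle$ be the Tate--Weyl algebra. Writing coefficients on the left or on the right gives $D_m=A\otimes_{A_0}W=W\otimes_{A_0}A$. In particular $D_m$ is finitely generated and projective over $W$. The trace $A\to A_0$ commutes with the $\partial_{t_i}$, so it extends to a map of $W$-bimodules $\tr:D_m\to W$. The left $D_m$-linear map
\[D_m\longrightarrow\Hom_W(D_m,W)=\Hom_{A_0}(A,A_0)\otimes_{A_0}W,\qquad u\longmapsto\tr(-\cdot u),\]
is bijective, because the trace form of a finite \'etale algebra is perfect. Hence
\[\Ext^i_W(M_m,W)\cong\Ext^i_{D_m}(M_m,D_m)=0\qquad\text{for }i<d.\]
Now $W$ is Auslander regular of global dimension $d$ \cite[Theorem 4.7]{Bo2}. Over such a ring, a finitely generated module of grade at least $d$ has finite length \cite[\S2.5]{AW}. So $M_m$ has finite length over $W$, and hence over $D_m$.

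(b) By (a) for the trivial group, $D_m\otimes_{\wD(\bU)}M$ has finite length. Its image in the finitely generated $D_m$-module $M_m$ is closed and dense, so it is all of $M_m$.
\end{proof}

Weak holonomicity will be used only through this proposition.

\subsection{Infinite intersections}
\begin{prop}\label{prop-int}
Let $\cM\in\cC_{\bX/G}$ be levelwise finite and let $(\cM_i)$ be a downward directed family of subobjects. Then the subsheaf $\cM'=\bigcap_i\cM_i$ is a subobject. For every chart and every $m$ we have $\cM'(\bU)_m=\cM_i(\bU)_m$ for some $i$.
\end{prop}
\begin{proof}
Fix a chart. For each $m$ the modules $\cM_i(\bU)_m$ are eventually equal to some $L_m$. Taking an $i$ which works for both $m$ and $m+1$ shows that $L_m$ is generated by the image of $L_{m+1}$. By (F3), the $L_m$ are the levels of $\varprojlim L_m=\bigcap_i\cM_i(\bU)$. This proves the last assertion.

Since standard affinoids cover $\bX$, it remains to check \eqref{eq-coh} for standard $\bV\subseteq\bU$. Choose charts on $\bU$ and $\bV$ with the same $H$, and fix $n$. The continuous map $\cM(\bU)\to\cM(\bV)_n$ has Banach target, so it factors continuously through some $\cM(\bU)_m$. Choose $i$ with $\cM_i(\bU)_m=\cM'(\bU)_m$ and $\cM_i(\bV)_n=\cM'(\bV)_n$. Then $\cM'(\bU)$ and $\cM_i(\bU)$ have the same closed $\cO(\bV)$-span in $\cM(\bV)_n$, namely $\cM_i(\bV)_n=\cM'(\bV)_n$. So the two sides of \eqref{eq-coh} have the same levels.
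\end{proof}

\section{Some complements on induction}

Let $P$ be a closed cocompact subgroup of $G$, let $\cN\in\cC_{\bX/P}$ and let $\cM=\ind_P^G\cN$.

\subsection{Induction and levels}
By \cite[\S2.2, Lemmas 2.3.6 and 2.3.7]{Ar2}, for small $(\bU,H)$ there is a finite decomposition
\begin{equation}\label{eq-mackey}
\cM(\bU)=\bigoplus_{s\in H\backslash G/P}\wD(\bU,H)\underset{\wD(\bU,H\cap{}^sP)}{\wo}[s]\cN(s^{-1}\bU).
\end{equation}
The summand indexed by $s$ is the $s$-translate of the summand indexed by $1$ for the pair $(s^{-1}\bU,s^{-1}Hs)$.

Consider the summand indexed by $1$. Put $J=H\cap P$, $R=\wD(\bU,H)$, $R'=\wD(\bU,J)$ and $N=\cN(\bU)$. The groups $J\cap H_m$ form a good chain in $J$. So $R'=\varprojlim R'_m$, where $R'_m\subseteq R_m$ is the sub-crossed product belonging to $H_mJ/H_m$. Thus $R_m$ is a free right $R'_m$-module, and
\begin{equation}\label{eq-level}
(R\wo_{R'}N)_m=R_m\otimes_{R'_m}N_m=\bigoplus_{h\in H/H_mJ}h\otimes N_m .
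\end{equation}

\begin{lem}\label{lem-ind}
The functor $\ind_P^G$ is exact and faithful, and it preserves levelwise finiteness. The natural map $\cN\to\cM$ is injective, and $N\cap(R\wo_{R'}N')=N'$ for every closed submodule $N'$ of $N$.
\end{lem}
\begin{proof}
Each assertion can be checked on levels, where it follows from \eqref{eq-mackey} and \eqref{eq-level}. For finiteness, note that $h\otimes N_m$ is the twist of $N_m$ by an automorphism of $D_m$.
\end{proof}

We regard $\cN$ as a subsheaf of $\cM$. The summand of \eqref{eq-mackey} indexed by $s$ is then the closed span of the sections $g(n)$ with $g\in HsP$ and $n\in\cN(g^{-1}\bU)$.

\subsection{Induction and imprimitivity}
Let $E$ be the algebra of locally constant functions $G/P\to K$. Given $f\in E$ and $\bU\in\bX_w(\cT)$, choose a $\bU$-small $H$ under which $f$ is left invariant; this is possible because $G/P$ is compact. Let $f$ act on the summand of \eqref{eq-mackey} indexed by $s$ as the scalar $f(s)$. This operator is continuous and $\cD(\bU)$-linear, and it is characterised by
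\[f\cdot g(n)=f(g)\,g(n)\qquad(g\in G,\ n\in\cN(g^{-1}\bU)).\]
Hence it is independent of $H$ and commutes with restriction, and $g(f\cdot v)=f(g^{-1}-)\cdot g(v)$ for $g\in G$. So $E$ acts on the sheaf $\cM$. For an open subgroup $H$, the finite dimensional algebra $E^H$ of invariants acts by endomorphisms in $\cC_{\bX/H}$.

\begin{prop}\label{prop-imprim}
The functor $\ind_P^G$ is a bijection from the subobjects of $\cN$ to the $E$-stable subobjects of $\cM$. Its inverse is $\cM'\mapsto\cN\cap\cM'$.
\end{prop}
\begin{proof}
If $\cN'$ is a subobject of $\cN$, then $\ind_P^G\cN'$ is $E$-stable, and it meets $\cN$ in $\cN'$ by Lemma \ref{lem-ind}. Conversely, let $\cM'$ be an $E$-stable subobject and put $\cN'=\cN\cap\cM'$. Fix a small pair $(\bU,H)$, let $e\in E$ be the characteristic function of $HP/P$, and let $M'=e\cM'(\bU)$. This is a closed submodule of $R\wo_{R'}N$. We claim that
\begin{equation}\label{eq-claim}
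e\cM'(\bU)=R\wo_{R'}\cN'(\bU).
\end{equation}

The characteristic function of $H_mP/P$ induces on \eqref{eq-level} the projection onto $1\otimes N_m$. Indeed this holds on the sections $h(n)$ with $h\in H$ and $n\in N$, which span a dense subspace. So $M'_m$ is stable under this projection and under its $H$-conjugates. Therefore
\[M'_m=R_m\otimes_{R'_m}N'_m,\qquad\text{where }N'_m:=M'_m\cap N_m .\]
Let $N''_m\subseteq N_m$ be the $R'_m$-submodule generated by the image of $N'_{m+1}$. The image of $M'_{m+1}$ generates $M'_m$, so $M'_m=R_m\otimes_{R'_m}N''_m$, and hence $N''_m=N'_m$. By (F3), the $N'_m$ are the levels of a closed submodule $N'$ of $N$, and $M'=R\wo_{R'}N'$. Intersecting with $N$ gives $N'=\cN'(\bU)$, which proves \eqref{eq-claim}.

Now let $\bV\subseteq\bU$, choose $H$ small for both, and let $N''$ be the closure of $\cO(\bV)\cN'(\bU)$ in $\cN(\bV)$. By \eqref{eq-coh} for $\cM'$ and by \eqref{eq-claim}, the module $e\cM'(\bV)$ is topologically generated by $\cN'(\bU)$. It therefore equals $\wD(\bV,H)\wo_{\wD(\bV,J)}N''$. Intersecting with $\cN(\bV)$ gives $\cN'(\bV)=N''$. By Lemma \ref{lem-sub}, $\cN'$ is a subobject of $\cN$. Finally, \eqref{eq-claim} and its translates show that $\cM'$ and $\ind_P^G\cN'$ agree in every summand of \eqref{eq-mackey}.
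\end{proof}

For a subobject $\cM'$ of $\cM$ and $\bU\in\bX_w(\cT)$, define
\[\cM'^{+}(\bU)=\overline{E\cdot\cM'(\bU)},\qquad\cM'^{-}(\bU)=\{v\in\cM(\bU):E\cdot v\subseteq\cM'(\bU)\}.\]

\begin{lem}\label{lem-pm}
$\cM'^{+}$ is an $E$-stable subobject of $\cM$. If $\cN$ is levelwise finite, then so is $\cM'^{-}$.
\end{lem}
\begin{proof}
Both families are stable under $G$ and $E$. Let $G_0$ be a compact open subgroup of $G$ and let $H$ run through its open normal subgroups. Since $E^H$ is finite dimensional, $E^H\cM'$ and $\bigcap_{f\in E^H}f^{-1}(\cM')$ are $H$-subobjects. They are $G_0$-stable, so they are $G_0$-subobjects. Now $\cM'^{+}$ is the closed sum of the former and $\cM'^{-}$ is the intersection of the latter. For the intersection, apply Lemma \ref{lem-ind} and Proposition \ref{prop-int} with the group $G_0$.
\end{proof}

\section{Irreducibility of induced equivariant $\cD$-modules}

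We keep the notation of the preceding section.

\subsection{Subobjects of the induced module}
Let $S$ be a closed $P$-stable subset of $\sP(\bX)$. For a compact open subset $C$ of $G/P$, let $e_C\in E$ be its characteristic function and put $CS=\bigcup_{gP\in C}gS$.

\begin{lem}\label{lem-closed}
The set $CS$ is closed. If $\supp\cN\subseteq S$, then $e_C\cM$ vanishes outside $CS$.
\end{lem}
\begin{proof}
Let $x\notin CS$. For $gP\in C$ choose an affinoid $\bV_g$ with $x\in\tilde\bV_g$ and $\tilde\bV_g\cap gS=\emptyset$. Then $\tilde\bV_g$ misses $g'S$ for all $g'$ in the open set $G_{\bV_g}gP$. Finitely many of these open sets cover $C$, and the intersection of the corresponding $\tilde\bV_g$ is a neighbourhood of $x$ which misses $CS$.

If $\tilde\bU$ misses $CS$, then $\cN(g^{-1}\bU)=0$ for all $gP\in C$, so $e_C\cM(\bU)=0$.
\end{proof}

\begin{thm}\label{thm-sandwich}
Let $\cN$ be levelwise finite with $\supp\cN\subseteq S$. For every subobject $\cM'$ of $\ind_P^G\cN$ there are subobjects $\cN^-\subseteq\cN^+$ of $\cN$ such that
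\[\ind_P^G\cN^-\subseteq\cM'\subseteq\ind_P^G\cN^+\qquad\text{and}\qquad\supp(\cN^+/\cN^-)\subseteq T(S).\]
\end{thm}
\begin{proof}
By Lemma \ref{lem-pm} and Proposition \ref{prop-imprim}, $\cM'^{\pm}=\ind_P^G\cN^\pm$ with $\cN^\pm=\cN\cap\cM'^{\pm}$. This gives the inclusions.

The set $T=T(S)$ is closed and $P$-stable, so $\Sigma=\sP(\bX)\setminus GT$ is open by Lemma \ref{lem-closed}. For $g\notin P$ we have $S\cap gT\subseteq S\cap gS\subseteq T$. Hence $S\setminus\Sigma=T$.

Let $C\subseteq G/P$ be compact open, with complement $C'$. Then $CS\cap C'S\subseteq GT$. By Lemma \ref{lem-closed}, $\Sigma$ is the union of the open set $\Sigma\setminus CS$, on which $e_C$ acts as $0$, and the open set $\Sigma\setminus C'S$, on which it acts as $1$. So $e_C$ preserves the subsheaf $\cM'$ over $\Sigma$. The $e_C$ span $E$, so $\cM'^{-}(\bU)=\cM'^{+}(\bU)$ whenever $\tilde\bU\subseteq\Sigma$. Thus $\cN^+/\cN^-$ is supported in $S\setminus\Sigma=T$.
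\end{proof}

\begin{cor}\label{cor-lattice}
On the levelwise finite objects of $\cC_{\bX/P}$ which are supported in $S$ and have no non-zero subquotient supported in $T(S)$, the functor $\ind_P^G$ is fully faithful and induces isomorphisms of lattices of subobjects. In particular Theorem \ref{B} holds.
\end{cor}
\begin{proof}
For such an object, $\cN^-=\cN^+$ in Theorem \ref{thm-sandwich}. So every subobject of $\ind_P^G\cN$ is induced, and Proposition \ref{prop-imprim} gives the isomorphism of lattices.

If $\cN_1$ and $\cN_2$ satisfy the hypotheses, then so does $\cN_1\oplus\cN_2$. Hence the graph of a morphism $\varphi:\ind_P^G\cN_1\to\ind_P^G\cN_2$ is induced from a subobject $\cN'\subseteq\cN_1\oplus\cN_2$. The projection $\cN'\to\cN_1$ is an isomorphism, because induction is exact and faithful. So $\cN'$ is the graph of a morphism which induces $\varphi$. The last sentence follows from Proposition \ref{prop-finite}.
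\end{proof}

\subsection{The set of self-intersections}
Let $\bY$ be an irreducible Zariski closed subset of $\bX$ whose stabiliser $P$ is cocompact.

\begin{prop}\label{prop-thin}
The set $T(\overline\bY)$ is nowhere dense in $\overline\bY$.
\end{prop}
\begin{proof}
Every non-empty open subset of $\overline\bY$ contains a set $\tilde\bU\cap\overline\bY$, where $\bU=\Sp A$ is affinoid and $\bU\cap\bY$ is cut out by a prime ideal $I=(f_1,\dots,f_r)$. To see this, shrink around a regular point of the reduced space $\bY$. Choose a bounded multiplicative seminorm on $A$ with kernel $I$, for instance by extending the Gauss norm along a Noether normalisation of $A/I$. It defines a point $x\in\tilde\bU\cap\overline\bY$, and it suffices to show that $x\notin T(\overline\bY)$.

A proper analytic subset of $\bY$ has smaller dimension and contains no non-empty admissible open subset of $\bY$ \cite[\S2.2]{Con}. Therefore
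\begin{equation}\label{eq-stab}
g\bY\supseteq\bU\cap\bY\quad\Longrightarrow\quad g\in P.
\end{equation}
So for $g\notin P$ the ideal of $\bU\cap g\bY$ is not contained in $I$, and $x\notin g\overline\bY$. We must make this uniform as $gP$ approaches the base point of $G/P$.

The action $\rho$ of $G_\bU$ on $A$ is continuous for the operator norm. On a small uniform open subgroup with ordered basis $(g_i)$ it is given by $\prod g_i^{a_i}\mapsto\prod\exp(a_i\log\rho(g_i))$, so it is analytic. Its derivative is a $\mathbb Q_p$-linear map $\xi\mapsto\delta_\xi$ from $\Lie G$ to the derivations of $A$, with $\rho(\exp\xi)=\exp\delta_\xi$ for small $\xi$. Let $\mathfrak c$ be a complement to $\Lie P$ in $\Lie G$, with the maximum norm for some basis.

If $\xi\in\mathfrak c$ satisfies $\delta_\xi I\subseteq I$, then $\exp(a\xi)\in P$ for all small $a$ by \eqref{eq-stab}, so $\xi=0$. Hence $\max_j|(\delta_\xi f_j)(x)|$ is positive on the unit sphere of $\mathfrak c$. This sphere is compact. So we can find $c\in K^\times$ and finitely many pairs $(\xi_l,j_l)$ with $|(\delta_{\xi_l}f_{j_l})(x)|\geq|c|$, such that every $\xi$ in the sphere satisfies $|\delta_{\xi-\xi_l}f_{j_l}|_{\sup}<|c|$ for some $l$. Let $\bV\subseteq\bU$ be the Laurent domain where $|\delta_{\xi_l}f_{j_l}|\geq|c|$ for all $l$. Then $x\in\tilde\bV$, and for every $\xi\in\mathfrak c$ there is a $j$ with $|\delta_\xi f_j|\geq|c|\,\|\xi\|$ throughout $\bV$. Now
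\[\rho(\exp\xi)f_j=f_j+\delta_\xi f_j+O(\|\xi\|^2).\]
So there is an $\eta>0$ such that for $0<\|\xi\|\leq\eta$ this function has no zero on $\bV\cap\bY$. It vanishes on $\bU\cap\exp(\xi)\bY$. Hence $\tilde\bV\cap\overline\bY\cap\exp(\xi)\overline\bY=\emptyset$ for all such $\xi$.

For small $\eta$, the cosets $\exp(\xi)P$ with $\xi\in\mathfrak c$ and $\|\xi\|\leq\eta$ form a compact open neighbourhood of the base point in $G/P$. Let $C$ be its complement. By Lemma \ref{lem-closed}, $\tilde\bV\setminus C\overline\bY$ is an open neighbourhood of $x$, and it misses $\overline\bY\cap g\overline\bY$ for every $g\notin P$.
\end{proof}

\begin{thm}\label{thm-main}
Let $\cN\in\cC_{\bX/P}$ be levelwise finite, for example weakly holonomic. Suppose that $\supp\cN$ is contained in $\overline\bY$ and has non-empty interior in $\overline\bY$. Then $\ind_P^G\cN$ is simple if and only if $\cN$ is simple.
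\end{thm}
\begin{proof}
If $\ind_P^G\cN$ is simple, then so is $\cN$ by Proposition \ref{prop-imprim}. If $\cN$ is simple, then it is its only non-zero subquotient, and it is not supported in $T(\overline\bY)$ by Proposition \ref{prop-thin}. Apply Corollary \ref{cor-lattice}.
\end{proof}

\begin{rmk}\label{rmk-AS}
In \cite[Theorem 4.3.14]{AS} the set $\bY$ is connected but may be reducible. There $G$ is compact, so $G\overline\bZ$ is closed by Lemma \ref{lem-closed}, and it contains $T(\overline\bY)$. It does not contain a point $x$ chosen as above on a component of maximal dimension. Moreover $\cN$ is simple, by the connectedness argument of \cite[Lemma 4.3.7]{AS} applied to $\bY$. So that theorem is a special case of Corollary \ref{cor-lattice}.
\end{rmk}

\begin{cor}\label{cor-schubert}
The object $\ind_P^G\cN$ is simple in each of the following cases.
\begin{enumerate}[(a)]
\item $i:\bY\hookrightarrow\bX$ is any smooth connected Zariski closed subvariety with cocompact stabiliser $P$, and $\cN=i^P_+\cO_\bY$.
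\item In the setting of \cite[\S7.1]{AS}, $\bY=\bX_w$ is a Schubert variety, possibly singular, with parabolic stabiliser $P$, and $\cN=E_\bX(\rho^*\cL_w)$.
\end{enumerate}
\end{cor}
\begin{proof}
In (a), $\cN$ is simple by the Kashiwara equivalence \cite[Theorem B]{Ar2}, and its underlying $\wD$-module is $i_+\cO_\bY$ \cite[Proposition 3.5.4]{AS}. In (b), $\cN$ is simple by \cite[Proposition 7.2.1]{AS}. In both cases the underlying $\wD$-module is the extension of a holonomic $\cD$-module with support $\overline\bY$. So it is weakly holonomic \cite[\S7.2]{ABW} and has the same support \cite[Proposition 2.2.6]{AS}. Apply Proposition \ref{prop-finite}(b) and Theorem \ref{thm-main}.
\end{proof}

\subsection{Compact groups}
\begin{thm}\label{thm-compact}
Let $G$ be compact, let $P$ be any closed subgroup, and let $\cN\in\cC_{\bX/P}$ be simple and levelwise finite. Then $\cM=\ind_P^G\cN$ is the closed sum of its simple subobjects, and every subobject of $\cM$ is a direct summand. In particular Theorem \ref{C} holds.
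\end{thm}
\begin{proof}
Choose a chart and an $m$ with $\cM(\bU)_m\neq0$, and write $\Phi(\cM')=\cM'(\bU)_m$ for subobjects $\cM'$. By Proposition \ref{prop-int} and Zorn's lemma, there is a minimal subobject $\cB$ with $\Phi(\cB)\neq0$. Let $\cR$ be the closed sum of the proper subobjects of $\cB$. Then $\Phi(\cR)=0$, so $\cR$ is the largest proper subobject of $\cB$.

In the rest of the proof $H$ denotes an open normal subgroup of $G$. An object of $\cC_{\bX/G}$ which is semisimple of finite length in $\cC_{\bX/H}$ is also semisimple in $\cC_{\bX/G}$, because projectors can be averaged over $G/H$.

\emph{Step 1. Every proper $H$-subobject of $\cB$ lies in a maximal one, and $\bigcap_{g\in G/H}g\cK=\cR$ for every maximal one $\cK$.} An $H$-subobject $\cK$ of $\cB$ is proper if and only if $\bigcap_g g\cK\subseteq\cR$. This condition passes to directed closed sums, since they commute with finite intersections. So Zorn's lemma applies. If $\cK$ is maximal, then $\cB/\bigcap_g g\cK$ embeds in $\bigoplus_g\cB/g\cK$. It is therefore semisimple of finite length for $H$, and hence for $G$. It has a largest proper subobject, so it is simple. Thus $\bigcap_g g\cK=\cR$.

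It follows that an $H$-subobject $\cK$ of $\cB$ with $\cK+\cR=\cB$ equals $\cB$.

\emph{Step 2. $\cR=0$.} Suppose not. Since $\cN$ is simple, Proposition \ref{prop-imprim} gives $\cR^+=\cM$. Now $\cR^+$ is the directed closed sum of the subobjects $E^H\cR$, so $\Phi(E^H\cR)=\Phi(\cM)$ for some $H$. Then $\Phi(\cB\cap E^H\cR)\neq0$, and minimality gives $\cB\subseteq E^H\cR$. Let $e_1,\dots,e_n$ be the characteristic functions of the $H$-orbits on $G/P$. They are orthogonal idempotents spanning $E^H$, so $e_i\cB=e_i\cR$. This means that $\cB=\cR+(\cB\cap\ker e_i)$. By Step 1, $e_i\cB=0$ for every $i$. This is impossible, as $\sum e_i=1$.

\emph{Step 3.} By Steps 1 and 2, $\cB$ is semisimple of finite length for every $H$. So is $E^H\cB=\sum e_i\cB$, which is therefore semisimple for $G$. Hence $\cM=\cB^+$ is the closed sum of its simple subobjects. Given a subobject $\cM'$, Zorn's lemma provides a maximal subobject $\cM''$ with $\cM'\cap\cM''=0$. The subobject $\cM'\oplus\cM''$ contains every simple subobject, so it equals $\cM$.

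Finally, if $\cM$ is not simple then it has a non-trivial idempotent endomorphism. With Schur's lemma this gives the criterion in Theorem \ref{C}.
\end{proof}

\section{A simple module whose induction is not simple}\label{sec-example}

In this section $K=\mathbb Q_p$, for any prime $p$. We prove Theorem \ref{D}.

\subsection{The construction}
Put $\epsilon=p^5$ and $c_i=p+p^2i$ for $0\leq i\leq6$, so that $|c_i-c_j|>|\epsilon|$ for $i\neq j$. Consider the connected affinoid curve
\[\bB_1=\{z:\ |p|\leq|z|\leq1,\ \ |z-c_i|\geq|\epsilon|\text{ for all }i\}.\]
It contains the seven disjoint circles $\bA_i=\{|z-c_i|=|\epsilon|\}$. Let $\bB_2$ be a second copy, with coordinate $z'$. Glue $\bB_1$ to $\bB_2$ along the $\bA_i$ by $(z-c_i)(z'-c_i)=\epsilon^2$. The result is a smooth, connected, quasi-compact curve $\bB$. It is separated, because the functions $\epsilon/(z-c_i)$ and $\epsilon/(z'-c_i)$ generate the unit ball of $\prod\cO(\bA_i)$ modulo $p$. The point $b_i=c_i+\epsilon$ of $\bA_i$ has the same coordinate in both copies.

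Let $\bF=\Sp K\langle x,y\rangle$ and
\[\bX=\bB\times\bF\times\Sp K\langle s\rangle,\qquad\bY=\{s=0\}=\bB\times\bF.\]
Let $G=\mathbb Z_p$ act trivially on $\bB$ and on $y$, and let its generator $\gamma=1$ act by
\[\gamma(x)=x+1,\qquad\gamma(s)=s+y.\]
The stabiliser of $\bY$ is trivial. Any two distinct translates of $\bY$ meet in the $G$-stable subvariety $\bZ=\{y=s=0\}$, and $\bY\setminus\bZ$ is connected.

Put $\Lambda=\wD(\bF)$ and $\theta=z\partial_z$. On $\bB_1\times\bF$ let $\cP=\wD/\wD(\theta-x)$; one may think of its generator as $z^x$. Expanding operators in powers of $\theta-x$ gives, for every affinoid $\bV\subseteq\bB_1$,
\[\cP(\bV\times\bF)=\cO(\bV)\ho\Lambda,\qquad\theta\cdot v=\theta(v)+vx.\]
Here $\cO(\bV)\ho\Lambda$ acts by left multiplication, and $\theta(v)$ is the derivative of the $\Lambda$-valued function $v$.

On $\bA_i\times\bF$ the series $u_i=\exp(x\log(z/b_i))$ converges, and $v\mapsto vu_i$ is an isomorphism from $\cP$ to $\wD/\wD\theta$. The latter module does not depend on the coordinate on $\bA_i$. The group ${\rm GL}_2(\Lambda)$ acts on $(\wD/\wD\theta)^2$ by right multiplication on row vectors. Let $u'_i$ be the analogue of $u_i$ for $z'$. In terms of matrix units, put $g_0=1$ and $g_1=1+e_{21}$, and let $g_2,\dots,g_6$ be the matrices
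\[1+ae_{12}\qquad\text{for }a=1,\ x,\ y,\ \partial_x,\ \partial_y.\]
Glue $\cP^2$ on $\bB_1\times\bF$ to its copy on $\bB_2\times\bF$ by the isomorphisms
\[v\longmapsto v\,u_i\,g_i\,(u'_i)^{-1}\qquad\text{over }\bA_i\times\bF.\]
This gives $\cN_0\in\cC_\bY$. Let $\cN\in\cC_\bX$ be its direct image. Over $\bB_1$ it is the square of $\wD/(\wD s+\wD(\theta-x))$, and likewise over $\bB_2$. So $\supp\cN=\overline\bY$ by \cite[Proposition 2.2.6]{AS}.

\subsection{The proof of simplicity}
Let $J$ be a closed submodule of $\cP^2(\bB_1\times\bF)=\cO(\bB_1)\ho\Lambda^2$. For a finite extension $L/K$ and $b\in\bB_1(L)$, let $I_b\subseteq L\otimes\Lambda^2$ be the closed $L$-span of the values $v(b)$ with $v\in J$. It is a left $\Lambda$-submodule.

\begin{lem}\label{lem-fibres}
There is a closed left submodule $I\subseteq\Lambda^2$ such that $I_b=L\otimes I$ for all $L$ and $b$. If $I=0$ then $J=0$.
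\end{lem}
\begin{proof}
Let $\lambda$ be a continuous $L$-linear form on $L\otimes\Lambda^2$ which kills $I_b$. We show that the function $\lambda(v(z))$ vanishes identically for every $v\in J$. By the Hahn--Banach theorem this gives $I_{b'}\subseteq I_b$ for all $b,b'\in\bB_1(L)$, and both assertions follow with $I=I_{b_0}$.

Let $\tau_\alpha$ be the substitution $\partial_x\mapsto\partial_x+\alpha$. For $u\in\Lambda$, the element $\tau_\alpha u$ is an entire function of $\alpha$, and $\partial_\alpha\tau_\alpha u=\tau_\alpha(ux-xu)$. For $v\in J$ consider the analytic function
\[h_v(z)=\lambda\big(\tau_{\log(z/b)}v(z)\big)\qquad\text{on }\ \Omega=\{z\in\bB_{1,L}:|z/b-1|<1\}.\]
The element $v'=(\theta-x)\cdot v=\theta(v)+vx-xv$ lies in $J$, and $\theta(h_v)=h_{v'}$. Since $h_v(b)=0$ for all $v\in J$, each $h_v$ vanishes to infinite order at $b$. The space $\Omega$ is an open disc with at most seven smaller open discs removed, so it is connected. Hence $h_v=0$.

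Let $\zeta$ run through the $p$-power roots of unity. The points $b\zeta$ have mutual distance at least $|p|^2$, so all but at most seven of them lie in $\Omega$. As $\log\zeta=0$, we get $\lambda(v(b\zeta))=0$ at these points. A function on the connected affinoid curve $\bB_{1,L}$ with infinitely many zeros is zero.
\end{proof}

\begin{lem}\label{lem-full}
If $I=\Lambda^2$, then $J=\cO(\bB_1)\ho\Lambda^2$.
\end{lem}
\begin{proof}
Write $\Lambda=\varprojlim\Lambda_m$ with $\Lambda_m=K\langle x,y,p^m\partial_x,p^m\partial_y\rangle$. Suppose that $J$ is proper. Then for some $m\geq1$ the quotient $Q$ of $\cO(\bB_1)\ho\Lambda_m^2$ by the closure of $J$ is non-zero. Choose a Noether normalisation $K\langle w\rangle\subseteq\cO(\bB_1)$. Then $Q$ is finitely generated over $K\langle w\rangle\ho\Lambda_m$, so it has a simple quotient over this ring.

The unit ball of this ring reduces modulo $p$ to a commutative polynomial ring. The affinoid Quillen lemma \cite[\S8]{AW} says that for an almost commutative affinoid algebra with commutative Gorenstein slice, such as this one, every endomorphism of a simple module is algebraic over $K$. Since $w$ is central, $f(w)Q\neq Q$ for some non-zero polynomial $f$. In the Dedekind domain $\cO(\bB_1)$ the ideal $(f(w))$ is a product of maximal ideals. So $\mathfrak m_bQ\neq Q$ for some point $b$, with residue field $L$ say. The kernel of $L\otimes\Lambda_m^2\to Q/\mathfrak m_bQ$ is a proper submodule. It is closed because $\Lambda_m$ is Noetherian, and it contains $v(b)$ for all $v\in J$. Hence $I_b\neq L\otimes\Lambda^2$.
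\end{proof}

\begin{prop}
The module $\cN$ is simple.
\end{prop}
\begin{proof}
By the Kashiwara equivalence \cite[Theorem B]{Ar2} it suffices to treat $\cN_0$. Let $\cJ$ be a subobject of $\cN_0$. Lemma \ref{lem-fibres}, applied over $\bB_1$ and $\bB_2$, gives submodules $I$ and $I'$ of $\Lambda^2$. By \eqref{eq-coh}, both can be computed from the values at $b_i$ of the sections of $\cJ$ over $\bA_i\times\bF$. Since $u_i(b_i)=u'_i(b_i)=1$, we get $I'=Ig_i$ for all $i$.

Thus $I=I'$, and $I$ is stable under right multiplication by all $g_i-1$. These elements generate a dense subalgebra of $M_2(\Lambda)$. So $I=\mathfrak a\oplus\mathfrak a$ for a closed two-sided ideal $\mathfrak a$ of $\Lambda$.

Identify $\Lambda$ with $\cO(\bF\times\mathbb A^{2,\rm an})$ by writing functions to the left of derivations. Left multiplication by $x,y$ and right multiplication by $\partial_x,\partial_y$ become multiplication by the four coordinates. The commutators with these elements become the four partial derivatives, up to sign. So $\mathfrak a$ becomes a closed ideal which is stable under differentiation. If it is non-zero then it has no zeros, by the identity theorem. It is then the unit ideal, since closed ideals are coadmissible. Therefore $I=I'$ is $0$ or $\Lambda^2$. By Lemmas \ref{lem-fibres} and \ref{lem-full}, $\cJ$ is $0$ or $\cN_0$.
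\end{proof}

\subsection{A proper quotient of the induced module}
\begin{prop}
The object $\cM=\ind_1^G\cN$ is not simple.
\end{prop}
\begin{proof}
Let $\bX_j$ be the part of $\bX$ over $\bB_j$. Multiplying $\theta,\partial_x,\partial_y,\partial_s$ by a large power of $p$ gives a basis of a $G$-stable Lie lattice. So $G$ is small for $\bX_1$, and also for the $G$-stable subdomains used below. With $R=\wD(\bX_1,G)$ we have $\cM(\bX_1)=\big(R/(Rs+R(\theta-x))\big)^2$. Hence the finitely presented module
\[Q=R\big/\big(Rs+R(\theta-x)+Ry+R(\gamma-z)\big)\]
is a quotient of $\cM(\bX_1)$.

Over $\bA_i$ we have $|z|=|p|$, and the powers of $\gamma$ are bounded at every level. So $\gamma-z$ is invertible there, with inverse $\sum_{n\geq0}z^n\gamma^{-n-1}$. Thus $\Loc(Q)$ vanishes on $\bX_1\cap\bX_2$. The kernel of $\cM|_{\bX_1}\to\Loc(Q)$ therefore glues with $\cM|_{\bX_2}$ to a non-zero subobject of $\cM$. This subobject is proper provided that $Q\neq0$.

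Inside the part of $\bX_1$ where $|z-1|\leq|p|^2$, consider the $G$-stable affinoids
\[\bW_1=\{|y|\leq|p|,\ |s|=1\},\qquad\bW_2=\{|y|=|p|,\ |s|\leq1\},\qquad\bW=\bW_1\cap\bW_2.\]
Their rings of functions are $R$-modules in the natural way, and $z^x=\exp(x\log z)$ converges on them. Let $\phi=z^x/(ys)$. Its class in the $R$-module $\cO(\bW)/(\cO(\bW_1)+\cO(\bW_2))$ is non-zero, as the coefficient of $y^{-1}s^{-1}$ shows. On the other hand,
\[s\phi\in\cO(\bW_2),\qquad(\theta-x)\phi=0,\qquad y\phi\in\cO(\bW_1),\]
and
\[(\gamma-z)\phi=z^{x+1}\Big(\frac1{y(s+y)}-\frac1{ys}\Big)=-\frac{z^{x+1}}{s(s+y)}\in\cO(\bW_1).\]
So the left ideal defining $Q$ kills a non-zero vector, and $Q\neq0$.
\end{proof}

This completes the proof of Theorem \ref{D}.

\begin{rmk}
The same space shows that Theorem \ref{A} needs its hypothesis on the support. The direct image $\cN'$ of $\cO_\bZ$ is simple, weakly holonomic and supported on $\bY$. It is also $G$-equivariant, so adjunction \cite[Proposition 3.2.2]{AS} gives a non-zero morphism $\ind_1^G\cN'\to\cN'$. This morphism kills the non-zero sections $\gamma\otimes n-1\otimes\gamma(n)$.
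\end{rmk}

\begin{thebibliography}{99}
\bibitem{Ach} P. Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. 210 (2017).
\bibitem{Ar0} K. Ardakov, \emph{The controller subgroup of one-sided ideals in completed group rings}, Contemp. Math. 562 (2012).
\bibitem{Ar1} K. Ardakov, \emph{Equivariant $\cD$-modules on rigid analytic spaces}, Ast\'erisque 423 (2021); arXiv:1708.07475.
\bibitem{Ar2} K. Ardakov, \emph{Induction equivalence for equivariant $\cD$-modules on rigid analytic spaces}, arXiv:2009.02981.
\bibitem{ABW} K. Ardakov, A. Bode and S. Wadsley, \emph{$\wD$-modules on rigid analytic spaces III: weak holonomicity and operations}, Compos. Math. 157 (2021).
\bibitem{AB} K. Ardakov and K. A. Brown, \emph{Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{AS} K. Ardakov and T. Schmidt, \emph{Irreducibility results for equivariant $\cD$-modules on rigid analytic spaces}, arXiv:2501.07667.
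\bibitem{AW} K. Ardakov and S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013), 453--557.
\bibitem{Bo1} A. Bode, \emph{Auslander regularity of $p$-adic Banach algebras via almost mathematics}, arXiv:2502.01119.
\bibitem{Bo2} A. Bode, \emph{Auslander regularity of completed rings of $p$-adic differential operators}, arXiv:2505.08001.
\bibitem{Bo3} A. Bode, \emph{A Mackey criterion for locally analytic representations}, arXiv:2607.02976.
\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem{Con} B. Conrad, \emph{Irreducible components of rigid spaces}, Ann. Inst. Fourier 49 (1999).
\bibitem{Cou} S. C. Coutinho, \emph{$d$-simple rings and simple $\cD$-modules}, Math. Proc. Cambridge Philos. Soc. 125 (1999).
\bibitem{Ked} K. S. Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. 14 (2005).
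\bibitem{SV} T. Schmidt and T. M. P. Vu, \emph{Weakly holonomic equivariant $\cD$-modules on rigid analytic spaces}, arXiv:2011.10019.
\bibitem{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\bibitem{St} J. T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping algebras}, Invent. Math. 79 (1985).
\end{thebibliography}

\end{document}
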